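\documentclass[10pt,twoside,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\D}{\nabla_{A}}
\newcommand{\Hloc}{(H^{1}_{A})_{loc}(\Rd)}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the limiting absorption principle]{A short proof of the limiting absorption principle for the electromagnetic Helmholtz equation with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Zubeldia on the equation
$$(\nabla+iA)^{2}u+V_{1}u+V_{2}u+\lambda u=f$$
in $\Rd$, $d\geq3$, with long range potentials that may be singular at the origin. Uniqueness, the Agmon--H\"ormander estimates for all $\lambda\geq\lambda_{0}>0$ and the Sommerfeld radiation condition follow from one differential inequality for an energy on spheres, applied twice. The proof needs no argument by contradiction and no unique continuation theorem, and it involves only the tangential component of the magnetic field.
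\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$, let $A\in L^{2}_{loc}(\Rd;\Rd)$ be a magnetic potential, and let $V=V_{1}+V_{2}$ be a real electric potential. We write
$$
\D=\nabla+iA,\qquad L=\D^{2}+V,
$$
and we look for the outgoing solution of
\begin{equation}\label{res}
(L+\lambda)u=f,\qquad\lambda>0.
\end{equation}
With $r=|x|$ and $\omega=x/|x|$, the magnetic field and its tangential component are the distributions
$$
B_{lj}=\partial_{j}A_{l}-\partial_{l}A_{j},\qquad (B_{\tau})_{j}=\sum_{l=1}^{d}\omega_{l}B_{lj}\quad(x\neq0).
$$
We split the magnetic gradient into $\D^{r}u=\omega\cdot\D u$ and $\D^{\bot}u=\D u-\omega\D^{r}u$. The space $H^{1}_{A}(\Rd)$ consists of the functions with $u,\D u\in L^{2}(\Rd)$, and $\Hloc$ is its local version. Equations are understood in the weak sense.

The limiting absorption method constructs the solution of \eqref{res} from the solutions of
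\begin{equation}\label{reseps}
(L+\lambda+i\varepsilon)u=f
\end{equation}
by letting $\varepsilon\to0^{+}$. The natural norms for this problem are those of Agmon and H\"ormander \cite{AH},
\begin{align*}
|||u|||_{1}&=\sup_{R>1}\Big(\frac1R\int_{|x|\leq R}|u|^{2}\Big)^{1/2},\\
N_{1}(f)&=\Big(\int_{|x|\leq1}|f|^{2}\Big)^{1/2}+\sum_{j\geq1}\Big(2^{j+1}\int_{2^{j-1}\leq|x|\leq2^{j}}|f|^{2}\Big)^{1/2}.
\end{align*}

For magnetic operators the method goes back to Eidus \cite{E} and to Ikebe and Saito \cite{IS}. Perthame and Vega \cite{PV} obtained estimates in such norms by Morawetz multipliers, and Fanelli \cite{F} extended them to magnetic fields with small $B_{\tau}$. Zubeldia \cite{Z} treated large long range potentials with a singularity at the origin, uniformly in $\lambda\geq\lambda_{0}>0$. In her proof the multipliers give the a priori estimate for large $\lambda$, and the remaining frequencies are reached by contradiction and compactness. This requires a separate uniqueness theorem. To prove it, she shows that a solution of the homogeneous equation decays faster than any power, then subexponentially, and then vanishes near infinity, after which a unique continuation theorem of Regbaoui \cite{R} is applied.

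Later work includes sharper radiation estimates \cite{BVZ}, unique continuation under hypotheses on $B_{\tau}$ alone \cite{AZ}, and variable coefficients, with large potentials allowed at large frequencies \cite{CDL}. The commutator scheme of Ito and Skibsted \cite{ISk} (see also \cite{La}) likewise proves a uniqueness theorem first and deduces the resolvent bound from it.

A second line of work uses an energy on spheres, a device going back to Kato \cite{K}. Combined with an exponential weight, it gives resolvent bounds directly, as shown by Cardoso and Vodev \cite{CV}, Rodnianski and Tao \cite{RT} and Datchev \cite{D}. Singular electric potentials are treated in this way in \cite{GS,S}. For Carleman estimates and resolvent bounds with magnetic potentials see \cite{V,MPS,LSV}. These bounds are stated in weighted $L^{2}$ spaces, and the magnetic ones assume pointwise bounds on $A$. We show here that the same method, with a suitable phase and weight, proves the whole of Zubeldia's theorem in a few pages.

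Our hypotheses are the following.

\begin{ass}\label{ass}
Let $c,\alpha,\mu>0$ and $\mathcal{C}^{*}=\frac14\sqrt{(d-1)(d-3)}$, and put
$$
b(r)=\begin{cases}c\,r^{\alpha-2},&r<1,\\ c\,r^{-1-\mu},&r\geq1,\end{cases}
\qquad
b_{*}(r)=\begin{cases}\max\{b(r),\mathcal{C}^{*}r^{-2}\},&r<1,\\ b(r),&r\geq1.\end{cases}
$$
The potentials $A\in L^{2}_{loc}(\Rd;\Rd)$, $V_{1}$, $V_{2}$ are real and satisfy, in $\Rd\setminus\{0\}$,
$$
|V_{1}|\leq c(1+r)^{-\mu},\qquad\partial_{r}V_{1}\geq-b,\qquad|V_{2}|\leq b,\qquad|B_{\tau}|\leq b_{*},
$$
where $\partial_{r}V_{1}$ is taken in the sense of distributions.
\end{ass}

\begin{remark}\label{compare}
The hypotheses of \cite[Theorem 1.7]{Z} imply these. There the bounds at infinity hold for $r\geq r_{0}$, with some $r_{0}\geq1$. For $r\leq r_{0}$ one has $V_{1}=0$, $|V_{2}|\leq cr^{\alpha-2}$, and either $|B|\leq cr^{\alpha-2}$ (if $d=3$) or $r^{2}|B|$ is sufficiently small (if $d>3$). To obtain Assumption \ref{ass}, move the part of $V_{1}$ near $r=r_{0}$ into $V_{2}$ with a smooth radial cutoff, and enlarge $c$. We do not need the further conditions of \cite{Z} on $\nabla\cdot A$, on $\int_{|x|\leq R}|Au|^{2}$, on $\int V|u|^{2}$, or on the other components of $B$.
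\end{remark}

We begin with uniqueness, which is \cite[Theorem 1.6]{Z}.

\begin{thm}\label{uniq}
Let Assumption \ref{ass} hold, let $\lambda>0$, and let $u\in\Hloc$ solve $(L+\lambda)u=0$. If
\begin{equation}\label{liminf}
\liminf_{r\to\infty}\int_{|x|=r}(|\D u|^{2}+\lambda|u|^{2})\,d\sigma_{r}=0,
\end{equation}
then $u=0$. Condition \eqref{liminf} is satisfied whenever, for some $\delta>0$,
\begin{equation}\label{radfinite}
\int_{|x|\geq1}\frac{|\D u-i\lambda^{1/2}\omega u|^{2}}{(1+|x|)^{1-\delta}}<\infty.
\end{equation}
\end{thm}

By Remark \ref{compare}, the next statement contains the main theorem of \cite{Z}.

\begin{thm}\label{main}
Let Assumption \ref{ass} hold, let $\lambda_{0}>0$ and $0<\delta<\min\{2,\mu\}$, and suppose that $\int(1+|x|)^{1+\delta}|f|^{2}<\infty$. For every $\lambda\geq\lambda_{0}$, equation \eqref{res} has exactly one solution $u\in\Hloc$ with the property \eqref{radfinite}. This solution satisfies
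\begin{align}\label{apriori}
\lambda|||u|||_{1}^{2}+|||\D u|||_{1}^{2}+\int\frac{|\D^{\bot}u|^{2}}{|x|}&+\sup_{R>0}\frac{1}{R^{2}}\int_{|x|=R}|u|^{2}d\sigma_{R}\\
&+(d-3)\int\frac{|u|^{2}}{|x|^{3}}\leq C\,N_{1}(f)^{2}\notag
\end{align}
and
\begin{equation}\label{rad}
\int_{|x|\geq1}\frac{|\D u-i\lambda^{1/2}\omega u|^{2}}{(1+|x|)^{1-\delta}}\leq C\int(1+|x|)^{1+\delta}|f|^{2}.
\end{equation}
The constants depend only on $\lambda_{0},d,c,\alpha,\mu$ and, in \eqref{rad}, on $\delta$.
\end{thm}

\begin{remark}
By uniqueness, the solution is the same for all admissible $\delta$. The constant in \eqref{rad} must depend on $\delta$: for a free wave equal to $e^{i\lambda^{1/2}r}/r$ near infinity in $\R^{3}$, the left-hand side grows like $(2-\delta)^{-1}$ as $\delta\to2$.
\end{remark}

The idea of the proof is that multiplying $u$ by $e^{\Lambda r}$ replaces $\lambda$ by $\lambda+\Lambda^{2}$ in the spherical energy and adds only a term of favourable sign to its derivative. In this sense every frequency is large. To keep the exponential factor bounded, we lower its rate from $\Lambda$ to $0$ so slowly that the potentials remain small in comparison. The steps are as follows.

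\begin{itemize}
\item[1.] We state a differential inequality for the spherical energy of $r^{(d-1)/2}e^{\phi(r)}u$. It is proved in the Appendix.
\item[2.] A real bounded phase $\phi$ gives \eqref{apriori} for all $\lambda\geq\lambda_{0}$ at once. Theorem \ref{uniq} is the case $f=0$ of the same estimate.
\item[3.] The phase $\phi=-i(\lambda+i\varepsilon)^{1/2}r$ gives \eqref{rad}.
\item[4.] We take a weak limit as $\varepsilon\to0^{+}$.
\end{itemize}

Step 2 is closest to \cite{D,GS}, whose functional we use, and the factor $\min\{r/R,1\}$ in its weight comes from \cite{PV}. A Carleman phase that is linear near the origin also appears in \cite{AZ}. Step 3 is the radiation estimate of \cite{IS,Z} written on spheres, with a complex wave number as in \cite{ISk}; it is the stationary analogue of the $r^{p}$ estimate of \cite{DR}. The Appendix uses the classical transversal gauge and difference quotients, as does the virial theorem of \cite{AHK}. What we add is the choice of phase and weight in Step 2, which handles the origin, the endpoint norms and all frequencies in one computation, and a short justification of Step 1 for rough $A$.

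\medskip
{\bf Notation.} We set
$$
n=\tfrac{d-1}{2},\qquad\gamma=n(n-1)=4(\mathcal{C}^{*})^{2},\qquad k=\lambda^{1/2},\qquad k_{0}=\lambda_{0}^{1/2}.
$$
Constants $C$ have the dependence stated in Theorem \ref{main}; in particular they do not depend on $\lambda\geq\lambda_{0}$ or $\varepsilon$. A prime denotes $\partial_{r}$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^{2}(S^{d-1})$, and $\|\cdot\|_{2}$ to $L^{2}(\Rd)$. For a function $h$ on $\Rd$ we write
$$
[h]=[h](r)=\Big(\int_{|x|=r}|h|^{2}d\sigma_{r}\Big)^{1/2}.
$$
Lower limits in $r$ are taken up to null sets. Thus if $F$ is integrable near $0$ or near $\infty$, then $\liminf r|F(r)|=0$ there.

\section{Proof of Theorem \ref{main}}

We use two standard facts \cite[Theorems 7.21 and 7.22]{LL}, valid for every $A\in L^{2}_{loc}$: the space $C_{0}^{\infty}(\Rd)$ is dense in $H^{1}_{A}(\Rd)$, and $|\nabla|u||\leq|\D u|$ almost everywhere for $u\in H^{1}_{A}(\Rd)$. By the latter and Hardy's inequality, and since $\alpha>0$,
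\begin{equation}\label{hardy}
\int\frac{|u|^{2}}{|x|^{2}}\leq\frac{4}{(d-2)^{2}}\|\D u\|_{2}^{2},\qquad\int|V||u|^{2}\leq\frac12\|\D u\|_{2}^{2}+C\|u\|_{2}^{2}.
\end{equation}
So $L$ is self-adjoint with form domain $H^{1}_{A}(\Rd)$, and for $f\in L^{2}$ and $\varepsilon>0$ equation \eqref{reseps} has a unique solution $u_{\varepsilon}\in H^{1}_{A}(\Rd)$. Moreover, solutions in $\Hloc$ may be tested against any compactly supported element of $H^{1}_{A}(\Rd)$.

\subsection{The spherical energy}

Let $f\in L^{2}_{loc}(\Rd)$, $\varepsilon\geq0$, and let $u\in\Hloc$ solve \eqref{reseps}. Let $\phi:[0,\infty)\to\mathbb{C}$ have a locally Lipschitz derivative. We regard $z=r^{n}e^{\phi}u$ as a function of $r$ with values in $L^{2}(S^{d-1})$ and define
\begin{align*}
a&=\|z\|=|e^{\phi}|\,[u],&p&=\|\D^{r}z\|=|e^{\phi}|\,\big[\D^{r}u+(\phi'+\tfrac nr)u\big],\\
g&=|e^{\phi}|\,[f],&t&=\|\D^{\bot}z\|=|e^{\phi}|\,[\D^{\bot}u].
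\end{align*}
The function $a$ is locally absolutely continuous, with $(a^{2})'=2\Re\langle z,\D^{r}z\rangle$ and $|a'|\leq p$. By \eqref{hardy}, the functions $p^{2}$, $t^{2}$ and $a^{2}/r^{2}$ are integrable near $r=0$. The spherical energy is
$$
E=p^{2}-q+\langle V_{1}z,z\rangle,\qquad\text{where}\quad q=t^{2}+\gamma r^{-2}a^{2}\geq0.
$$

\begin{lem}\label{key}
In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{keyineq}
E'\geq\frac{2q}{r}+4(\Re\phi')p^{2}+2\Re\big\langle(\phi''-(\phi')^{2}-\lambda-i\varepsilon)z,\D^{r}z\big\rangle-\mathcal{R}-2gp,
\end{equation}
where $\mathcal{R}=2b_{*}at+2bap+ba^{2}$.
\end{lem}

For smooth data this comes from differentiating $E$ and inserting the equation for $z$. The three terms of $\mathcal{R}$ are the contributions of $B_{\tau}$, $V_{2}$ and $\partial_{r}V_{1}$. The Appendix gives the proof under our hypotheses. The right-hand side of \eqref{keyineq} is locally integrable, so $E$ is locally of bounded variation. We may therefore multiply \eqref{keyineq} by a nonnegative locally Lipschitz function and integrate between almost any two radii.

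\subsection{A priori estimates for all $\lambda\geq\lambda_{0}$}

Define $M(u)\geq0$ by
$$
M(u)^{2}=\sup_{R>0}\frac1R\int_{|x|\leq R}\Big(|\D u|^{2}+\lambda|u|^{2}+\frac{|u|^{2}}{|x|^{2}}\Big)+\int\frac{|\D^{\bot}u|^{2}}{|x|}+\gamma\int\frac{|u|^{2}}{|x|^{3}}.
$$
The left-hand side of \eqref{apriori} is at most $CM(u)^{2}$. Only the surface term needs comment. With $\phi=0$ we have $\liminf_{r\to0}a=0$, so $[u](R)\leq\int_{0}^{R}p\,dr\leq CR\,M(u)$.

\begin{pro}\label{carleman}
Let $\lambda\geq\lambda_{0}$, $\varepsilon\geq0$ and $f\in L^{2}_{loc}(\Rd)$. If $u\in\Hloc$ solves \eqref{reseps} and satisfies \eqref{liminf}, then
\begin{equation}\label{carl}
M(u)^{2}\leq C\int_{0}^{\infty}\big([f]+\varepsilon[u]\big)\big([\D u]+(1+r^{-1})[u]\big)\,dr.
\end{equation}
\end{pro}

\begin{proof}
\emph{The phase.} Let $\theta=\min\{\alpha/2,\mu/2,1/500\}$. Let $\Lambda\geq\max\{1,k_{0},2c^{1/2}\}$ be a large number, to be fixed independently of $\lambda$, and put $\rho=(\Lambda/k_{0})^{1/\theta}\geq1$. Define
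$$
K(r)=\max\{k,\Lambda(1+r)^{-\theta}\},\qquad s=K-k,\qquad\phi(r)=\int_{0}^{r}s.
$$
Then $0\leq s\leq\Lambda$, and $s=0$ for $r\geq\rho$. Hence $0\leq\phi\leq\Lambda\rho$. Set
$$
F=E+(\lambda+s^{2})a^{2},\qquad P=p^{2}+(K^{2}+r^{-2})a^{2}.
$$
Since $\lambda+s^{2}\geq K^{2}/2$ and $|V_{1}|\leq K^{2}/4$, we have
\begin{equation}\label{Flower}
F\geq p^{2}+\tfrac14K^{2}a^{2}-q.
\end{equation}
When we differentiate $F$, the terms $2(\lambda+s^{2})\Re\langle z,\D^{r}z\rangle$ cancel. Dropping $4sp^{2}\geq0$ from \eqref{keyineq}, we get
\begin{equation}\label{Fprime}
F'\geq\frac{2q}{r}-2|s'|(ap+Ka^{2})-\mathcal{R}-2(g+\varepsilon a)p.
\end{equation}

\emph{The errors.} We compare them with the integrable function
$$
m(r)=\frac{1}{4r}\min\{r^{\theta},1,(\rho/r)^{\theta}\}.
$$
We have $|s'|\leq\theta K(1+r)^{-1}\one_{r<\rho}\leq4\theta Km$, and therefore
$$
2|s'|(ap+Ka^{2})\leq12\theta mP.
$$
Next, $b_{*}^{2}\leq b^{2}+\gamma/(4r^{4})$ gives
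$$
2b_{*}at\leq\frac{t^{2}}{2r}+2rb_{*}^{2}a^{2}\leq\frac{q}{2r}+2rb^{2}a^{2}.
$$
Put $\nu=b/\max\{K,1/r\}$. As $ba\leq\nu P^{1/2}$, $p\leq P^{1/2}$ and $k_{0}a\leq P^{1/2}$, it follows that
$$
\mathcal{R}\leq\frac{q}{2r}+(2r\nu+2+k_{0}^{-1})\,\nu P.
$$
Now $\max\{K,1/r\}$ is at least $(\Lambda/2)^{\theta}r^{\theta-1}$ for $r<1$, and at least $\Lambda(2r)^{-\theta}$ for $r\geq1$. Since $2\theta\leq\min\{\alpha,\mu\}$, this yields
$$
r\nu\leq2c\Lambda^{-\theta}\min\{r,1/r\}^{\theta},\qquad\text{so that}\qquad r\nu\leq2c,\quad\nu\leq8c\Lambda^{-\theta}m.
$$
We fix $\Lambda$ so large that $8c(4c+2+k_{0}^{-1})\Lambda^{-\theta}\leq\theta$. Then \eqref{Fprime} becomes
\begin{equation}\label{Fprime2}
F'\geq\frac{3q}{2r}-13\theta mP-2(g+\varepsilon a)p.
\end{equation}

\emph{The weight.} For $R>0$ let
$$
w(r)=\min\{r/R,1\}\,\exp\int_{0}^{r}m.
$$
Then $w\leq C$ and $w'=(m+r^{-1}\one_{r<R})w$, so $mw\leq w'\leq5w/(4r)$. From \eqref{Flower} and \eqref{Fprime2},
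\begin{equation}\label{wF}
(wF)'\geq w'\big(p^{2}+\tfrac14K^{2}a^{2}-13\theta P\big)+\frac{wq}{4r}-C(g+\varepsilon a)p.
\end{equation}
The term $r^{-2}a^{2}$ in $P$ is controlled by a weighted Hardy inequality. The function $r^{-1/2}w'$ is nonincreasing, because it is the product of the nonincreasing functions
$$
r^{-1/4}\exp\int_{0}^{r}m,\qquad r^{-1/4}(rm+\one_{r<R}),\qquad\min\{1/R,1/r\}.
$$
Hence
$$
\Big(\frac{w'a^{2}}{r}\Big)'\leq w'\Big(-\frac{a^{2}}{2r^{2}}+\frac{2ap}{r}\Big)\leq w'\Big(4p^{2}-\frac{a^{2}}{4r^{2}}\Big).
$$
Since $w'$ is bounded and $\liminf_{r\to0}a^{2}/r=0$, we obtain $\int_{0}^{X}w'a^{2}/r^{2}\leq16\int_{0}^{X}w'p^{2}$ for all $X>0$. Consequently
$$
\int_{0}^{X}w'P\leq17\int_{0}^{X}w'\big(p^{2}+\tfrac14K^{2}a^{2}\big).
$$

We now integrate \eqref{wF}. There is no contribution from the origin, where $F$ is integrable and $w=O(r)$. As $13\theta\leq1/34$, we find for almost every $X$ that
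$$
\frac{1}{34}\int_{0}^{X}w'P+\int_{0}^{X}\frac{wq}{4r}\leq w(X)F(X)+CI,\qquad I:=\int_{0}^{\infty}(g+\varepsilon a)p\,dr.
$$
For $r>\rho$ we have $F\leq C([\D u]^{2}+\lambda[u]^{2})$, so by \eqref{liminf} the boundary term disappears as $X\to\infty$. Since $w'\geq1/R$ on $(0,R)$ and $w\geq1$ on $(R,\infty)$, we have shown that
$$
\frac1R\int_{0}^{R}P\,dr+\int_{R}^{\infty}\frac{q}{r}\,dr\leq CI\qquad\text{for every }R>0.
$$
Letting $R\to0$ gives $\int_{0}^{\infty}q/r\leq CI$, and thus also $R^{-1}\int_{0}^{R}q\leq CI$ for every $R$. Because $\phi\geq0$ and $s,k\leq K$,
$$
[\D u]^{2}+(\lambda+r^{-2})[u]^{2}\leq C(P+q),\qquad[\D^{\bot}u]^{2}+\gamma r^{-2}[u]^{2}\leq q.
$$
Therefore $M(u)^{2}\leq CI$. Finally, $I$ is bounded by the right-hand side of \eqref{carl}, since $\phi$ and $s$ are bounded uniformly in $\lambda$.
\end{proof}

\begin{pro}\label{AHbound}
If $\lambda\geq\lambda_{0}$, $0<\varepsilon\leq\lambda$ and $N_{1}(f)<\infty$, then
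\begin{equation}\label{Mbound}
M(u_{\varepsilon})^{2}+\varepsilon\|u_{\varepsilon}\|_{2}^{2}\leq C\,N_{1}(f)^{2}.
\end{equation}
\end{pro}

\begin{proof}
Write $u=u_{\varepsilon}$. Since $u\in H^{1}_{A}(\Rd)$, condition \eqref{liminf} holds and the right-hand side of \eqref{carl} is finite. So $M=M(u)<\infty$. By the Cauchy--Schwarz inequality on dyadic shells, $\int_{0}^{\infty}[f][h]\,dr\leq N_{1}(f)|||h|||_{1}$ for any $h$. Hence the terms with $f$ in \eqref{carl} are at most $CN_{1}(f)M$, and
$$
J:=\int|f||u|\leq k^{-1}N_{1}(f)M.
$$
Testing \eqref{reseps} against $u$ and using \eqref{hardy}, we get
$$
\varepsilon\|u\|_{2}^{2}\leq J,\qquad\|\D u\|_{2}^{2}\leq C\lambda\|u\|_{2}^{2}+2J,\qquad\text{and so}\qquad\varepsilon\|\D u\|_{2}^{2}\leq C\lambda J.
$$
By \eqref{hardy} again, the terms with $\varepsilon$ in \eqref{carl} are at most
$$
C\varepsilon\|u\|_{2}\big(\|\D u\|_{2}+\|u\|_{2}\big)\leq CkJ\leq CN_{1}(f)M.
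$$
Thus $M\leq CN_{1}(f)$, and then $\varepsilon\|u\|_{2}^{2}\leq J\leq CN_{1}(f)^{2}$.
\end{proof}

\subsection{Sommerfeld radiation condition}

Let $\kappa$ be the square root of $\lambda+i\varepsilon$ with positive real part, and let $\beta=\Im\kappa$. Then $0\leq\beta\leq\varepsilon/(2k_{0})$.

\begin{pro}\label{sommerfeld}
Let $\delta$ and $f$ be as in Theorem \ref{main}, $\lambda\geq\lambda_{0}$ and $0<\varepsilon\leq\lambda$. Then
\begin{equation}\label{radeps}
\int_{|x|\geq1}|x|^{\delta-1}|\D u_{\varepsilon}-i\kappa\omega u_{\varepsilon}|^{2}\leq C\int(1+|x|)^{1+\delta}|f|^{2}.
\end{equation}
\end{pro}

\begin{proof}
Write $u=u_{\varepsilon}$ and $N^{2}=\int(1+|x|)^{1+\delta}|f|^{2}$, and note that $N_{1}(f)\leq CN$. By \eqref{Mbound} and a dyadic decomposition, using $\delta<\mu$ and $\delta<2$,
\begin{equation}\label{lower}
\int_{1/2}^{\infty}\big(r^{\delta-1-\mu}+r^{\delta-3}+\varepsilon\big)[u]^{2}\,dr\leq CN^{2}.
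\end{equation}
We apply Lemma \ref{key} with $\phi=-i\kappa r$. Then $\Re\phi'=\beta$ and $\phi''-(\phi')^{2}-\lambda-i\varepsilon=0$. Put
$$
y=\big[\D^{r}u+(\tfrac nr-i\kappa)u\big],\qquad q_{0}=[\D^{\bot}u]^{2}+\gamma r^{-2}[u]^{2},\qquad Y^{2}=y^{2}+q_{0},
$$
and
$$
G=e^{-2\beta r}E=y^{2}-q_{0}+\int_{|x|=r}V_{1}|u|^{2}d\sigma_{r}.
$$
In $G'=e^{-2\beta r}(E'-2\beta E)$, the terms containing $\beta$ add up to $2\beta Y^{2}-2\beta\int_{|x|=r}V_{1}|u|^{2}$. So for $r>1/2$,
$$
G'\geq\frac{2q_{0}}{r}-Cr^{-1-\mu}[u]\big(Y+[u]\big)-C\varepsilon r^{-\mu}[u]^{2}-2[f]Y.
$$
For $R>1$ take $w=r^{\delta/2}\min\{r,R\}^{\delta/2}$. Then $w\leq r^{\delta}$ and $\delta/2\leq rw'/w\leq\delta$. With $c_{\delta}=\min\{\delta/2,2-\delta\}$, we obtain for $r>1/2$
\begin{align*}
(wG)'&\geq\frac wr\Big(c_{\delta}Y^{2}-Cr^{-\mu}[u]\big(Y+[u]\big)-2r[f]Y\Big)-C\varepsilon[u]^{2}\\
&\geq\frac{c_{\delta}w}{2r}Y^{2}-C\big(r^{\delta-1-\mu}+\varepsilon\big)[u]^{2}-Cr^{1+\delta}[f]^{2}.
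\end{align*}
Integrate from $r_{1}\in(1/2,1)$ to infinity. There is no contribution from infinity, where $G$ is integrable and $w=O(r)$. At the lower end $-wG\leq C([\D u]^{2}+[u]^{2})$, and the average of this over $r_{1}$ is at most $CM(u)^{2}\leq CN^{2}$. Using \eqref{lower} and letting $R\to\infty$, we get
$$
\int_{1}^{\infty}r^{\delta-1}Y^{2}\,dr\leq CN^{2}.
$$
Since $[\D u-i\kappa\omega u]^{2}\leq2Y^{2}+2n^{2}r^{-2}[u]^{2}$, a second use of \eqref{lower} gives \eqref{radeps}.
\end{proof}

\subsection{Limiting absorption principle}

Fix $\lambda\geq\lambda_{0}$. By \eqref{Mbound}, the functions $u_{\varepsilon}$, $u_{\varepsilon}/|x|$ and $\D u_{\varepsilon}$ are bounded in $L^{2}_{loc}(\Rd)$. Along some sequence $\varepsilon\to0^{+}$ they therefore converge weakly on every ball to $u$, $u/|x|$ and $\D u$, for some $u\in\Hloc$. As $|x|V\in L^{2}_{loc}(\Rd)$, we may pass to the limit in the weak form of \eqref{reseps}, and $u$ solves \eqref{res}. Since $\kappa\to\lambda^{1/2}$, weak lower semicontinuity carries \eqref{Mbound} and \eqref{radeps} over to $u$. This gives $M(u)\leq CN_{1}(f)$, hence \eqref{apriori}, and it gives \eqref{rad}.

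The difference of two solutions of \eqref{res} with the property \eqref{radfinite} is zero by Theorem \ref{uniq}. This proves Theorem \ref{main}. \qed

\begin{remark}
By uniqueness, the whole family $u_{\varepsilon}$ converges to $u$. Although the proof above does not use it, the convergence is strong in $\Hloc$. Indeed, $u_{\varepsilon}$ is bounded in $W^{1,1}_{loc}$, because $A\in L^{2}_{loc}$, and in $L^{2d/(d-2)}_{loc}$, by the diamagnetic and Sobolev inequalities. So $h=u_{\varepsilon}-u\to0$ in $L^{2}_{loc}$. Testing $(L+\lambda)h=-i\varepsilon u_{\varepsilon}$ against $\psi^{2}h$, with $\psi\in C_{0}^{\infty}(\Rd)$ real, and using \eqref{hardy}, we get $\|\D(\psi h)\|_{2}\to0$.
\end{remark}

\section{Proof of Theorem \ref{uniq}}

If \eqref{liminf} holds, Proposition \ref{carleman} with $\lambda_{0}=\lambda$, $\varepsilon=0$ and $f=0$ gives $M(u)=0$. Hence $u=0$.

Now assume \eqref{radfinite}. Test the equation against $\psi(|x|)u$, where $\psi$ is real, smooth, constant near $0$ and zero near infinity. The imaginary part reads $\int\psi'\,\Im(\bar u\,\D^{r}u)=0$. Since $\psi'\in C_{0}^{\infty}(0,\infty)$ is arbitrary, $\Im\int_{|x|=r}\bar u\,\D^{r}u\,d\sigma_{r}=0$ for almost every $r$. For these radii
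$$
[\D u]^{2}+\lambda[u]^{2}=[\D u-i\lambda^{1/2}\omega u]^{2}.
$$
The right-hand side has lower limit zero, by \eqref{radfinite} and because $\int_{1}^{\infty}r^{\delta-1}dr=\infty$. This is \eqref{liminf}. \qed

\section{Appendix}

Here we prove Lemma \ref{key}. We work in polar coordinates on $\Rd\setminus\{0\}$ and write $\nabla_{\omega}$ for the gradient on $S^{d-1}$. First we remove the radial component of $A$.

\begin{lem}\label{gauge}
There is a real function $\chi\in H^{1}_{loc}(\Rd\setminus\{0\})$ such that the field $\mathcal{A}(r,\omega)=r(A-\nabla\chi)(r\omega)$ is tangent to the sphere and satisfies $\partial_{r}\mathcal{A}=-rB_{\tau}$.
\end{lem}

\begin{proof}
Write $A=A^{r}\omega+A^{\bot}$. By the definition of $B_{\tau}$, we have $rB_{\tau}=\nabla(x\cdot A)-\partial_{r}(rA)$. The tangential part of this identity is
$$
\nabla_{\omega}A^{r}=\partial_{r}(rA^{\bot})+rB_{\tau}
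$$
in the sense of distributions. We integrate $A^{r}$ along rays and average over the starting radius:
$$
\chi(r\omega)=\int_{1}^{2}\!\int_{r_{1}}^{r}A^{r}(\sigma\omega)\,d\sigma\,dr_{1}.
$$
Then $\chi\in L^{2}_{loc}$ and $\partial_{r}\chi=A^{r}$. By the preceding identity,
$$
\nabla_{\omega}\chi=rA^{\bot}(r\omega)-\int_{1}^{2}r_{1}A^{\bot}(r_{1}\omega)\,dr_{1}+\int_{1}^{2}\!\int_{r_{1}}^{r}\sigma B_{\tau}(\sigma\omega)\,d\sigma\,dr_{1},
$$
which belongs to $L^{2}_{loc}$. Thus $\mathcal{A}=rA^{\bot}-\nabla_{\omega}\chi$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
For $v\in L^{2}_{loc}$ with $\nabla v\in L^{1}_{loc}$, the product rule gives $\nabla_{A-\nabla\chi}(e^{i\chi}v)=e^{i\chi}\D v$ away from the origin. This change of gauge preserves the equation and every quantity in \eqref{keyineq}. We may therefore assume that
$$
\D^{r}z=z',\qquad r\D^{\bot}z=Tz:=(\nabla_{\omega}+i\mathcal{A})z.
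$$
Let $\eta$ have compact support in $0<r<\infty$, with $\eta,\eta',T\eta\in L^{2}$. Testing \eqref{reseps} against $r^{-n}e^{\bar\phi}\eta$ and integrating by parts in $r$ in the lower order terms, we obtain
\begin{equation}\label{weak}
\int_{0}^{\infty}\big(\langle z',\eta'\rangle+r^{-2}\langle Tz,T\eta\rangle\big)\,dr=-\int_{0}^{\infty}\langle H,\eta\rangle\,dr,
\end{equation}
where
$$
H=r^{n}e^{\phi}f+2\phi'z'+\big(\phi''-(\phi')^{2}-\lambda-i\varepsilon-V+\gamma r^{-2}\big)z\in L^{2}_{loc}.
$$

We would like to take $\eta=\psi z'$ with $0\leq\psi\in C_{0}^{\infty}(0,\infty)$. Since only an inequality is needed, a backward difference quotient will do, and no further regularity of $z$ is required. For small $h>0$ write $Z_{h}(r)=Z(r-h)$ and $\partial_{h}Z=(Z-Z_{h})/h$. From $2\Re\langle Z,Z-Z_{h}\rangle\geq\|Z\|^{2}-\|Z_{h}\|^{2}$ we get, for every $Z\in L^{2}_{loc}$,
\begin{equation}\label{convex}
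\liminf_{h\to0^{+}}\,2\int\psi\,\Re\langle Z,\partial_{h}Z\rangle\,dr\geq-\int\psi'\|Z\|^{2}\,dr.
\end{equation}
By Lemma \ref{gauge},
$$
T\partial_{h}z=\partial_{h}(Tz)-i(\partial_{h}\mathcal{A})z_{h},\qquad|\partial_{h}\mathcal{A}|\leq\frac1h\int_{r-h}^{r}\sigma b_{*}(\sigma)\,d\sigma.
$$
The last bound tends to $rb_{*}$ almost everywhere, and it stays bounded on the support of $\psi$. In particular $\eta=\psi\,\partial_{h}z$ is admissible in \eqref{weak}. Take twice the real part and let $h\to0^{+}$. We use that $\partial_{h}z\to z'$ and $z_{h}\to z$ in $L^{2}_{loc}$, and we apply \eqref{convex} to $Z=z'$ with weight $\psi$ and to $Z=Tz$ with weight $\psi r^{-2}$. The result is
$$
-2\int\psi\,\Re\langle H,z'\rangle\geq2\int\psi'p^{2}-\int\psi'p^{2}-\int(\psi r^{-2})'r^{2}t^{2}-2\int\psi\,b_{*}at,
$$
that is,
$$
(p^{2}-t^{2})'\geq2\Re\langle H,z'\rangle+\frac{2t^{2}}{r}-2b_{*}at.
$$
To this we add
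\begin{align*}
(-\gamma r^{-2}a^{2})'&=2\gamma r^{-3}a^{2}-2\gamma r^{-2}\Re\langle z,z'\rangle,\\
\langle V_{1}z,z\rangle'&\geq2\Re\langle V_{1}z,z'\rangle-ba^{2}.
\end{align*}
The second line is the hypothesis $\partial_{r}V_{1}\geq-b$ tested against $\psi|z|^{2}$. This is allowed, by mollification, because $\psi|z|^{2}$ is a nonnegative $W^{1,1}$ function and $V_{1}$, $b$ are bounded near its support. In the sum, the terms of $H$ containing $V_{1}$ and $\gamma$ cancel. Estimating those containing $V_{2}$ and $f$ by $2bap$ and $2gp$, we arrive at \eqref{keyineq}.
\end{proof}

\end{document}
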